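\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[subsection]
\newtheorem{example}[rem]{Example}
\theoremstyle{definition}
\newtheorem{defn}[rem]{Definition}
\theoremstyle{plain}
\newtheorem{prop}[rem]{Proposition}
\newtheorem{lemma}[rem]{Lemma}
\newtheorem{thm}[rem]{Theorem}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Bun}{\mathcal{M}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
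\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\relPic}{\underline{\Pic}}
\newcommand{\relHom}{\underline{\Hom}}
\newcommand{\longto}[1][]{\stackrel{#1}{\longrightarrow}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Line bundles on moduli stacks via Borel reductions]{Line bundles on
moduli stacks of principal bundles via Borel reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Biswas and Hoffmann computed the Picard functor of every component of the
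  stack of principal $G$--bundles on a smooth projective curve, for $G$
  reductive and in any characteristic. We give a short proof of their theorem
  which treats all groups at once. It uses neither loop groups nor any prior
  knowledge of the simply connected case.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a smooth projective curve over an algebraically closed field $k$,
and let $G$ be a reductive group over $k$. The study of line bundles on moduli
of $G$--bundles over $C$ began with vector bundles, for which Dr\'ezet and
Narasimhan \cite{DN} found the Picard group of the coarse moduli space. For $G$
simply connected and almost simple over $\mathbb{C}$, the moduli stack $\Bun_G$
has Picard group $\Z$, by work of Kumar, Narasimhan and Ramanathan \cite{KNR},
Laszlo and Sorger \cite{LS}, and Sorger \cite{sorger}. Faltings
\cite{faltings} proved this in every characteristic. These proofs go through
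the affine Grassmannian.

In general, $\Bun_G$ has one component $\Bun_G^d$ for each $d \in \pi_1(G)$.
Following results over $\mathbb{C}$ by Beauville, Laszlo and Sorger
\cite{BLS, laszlo} and by Teleman \cite{teleman}, Biswas and Hoffmann
\cite[Theorem 5.3.1]{BH} established a functorial exact sequence of group
schemes
\begin{equation*}
  0 \longto \relHom( \pi_1(G), J_C) \longto \relPic( \Bun_G^d)
    \longto \NS( \Bun_G^d) \longto 0 .
\end{equation*}
Here $J_C$ is the Jacobian, and the lattice $\NS( \Bun_G^d)$ is defined in terms
of $\End J_C$ and the root datum. They start from Faltings' theorem, extend it
to twisted moduli stacks by means of central extensions of loop groups, and
then descend along a torsor under a group stack.

In this paper we prove their theorem in full (Theorem \ref{mainthm}) without
any of these three steps. Every $G$--bundle has reductions to a Borel subgroup
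$B$, and line bundles on $\Bun_B$ are the same as line bundles on $\Bun_T$,
where $T \subseteq B$ is a maximal torus. The problem is therefore to compare
two $B$--reductions of one $G$--bundle. We do so with the projective lines in
$\Bun_G$ which join a $T$--bundle $\xi$ to its modification
$\xi( \alpha^{\vee} x)$ by a coroot. The degrees of a line bundle on these lines
give its invariant bilinear form. A general pair of $B$--reductions lies on a
product of such lines; this shows that the pullback to $\Bun_T$ is injective,
and that the stack of pairs of given degrees is irreducible. Irreducibility
makes the cocycle condition for descent automatic. The existence of the
required line bundles then comes down to the identity
$q( w \lambda) = q( \lambda)$ for a Weyl--invariant quadratic form $q$.

The argument distinguishes no cases according to $G$, $d$, the genus or the
characteristic. Apart from foundations, it uses the existence of Borel
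reductions \cite{DS}, standard facts on abelian varieties and Deligne pairings,
Rosenlicht's lemma on units, and localisation in the equivariant Chow ring of
$G/B$. No result about line bundles on $\Bun_G$ is quoted, so the simply
connected case over $k$ is reproved along the way.

The statement, the treatment of tori and the idea of detecting line bundles on
$\Bun_T$ come from \cite{BH}. The closest precedent for our existence proof is
the work of Fringuelli and Viviani \cite{FV1} on the universal moduli stack,
which builds on \cite{BH}. They descend Deligne pairings from $\Bun_B$, using
Chow groups of flag bundles and Holla's theorem \cite{holla} that spaces of
reductions are irreducible. For a single curve of positive genus, their
description of the Picard group \cite[Theorem B]{FV2} assumes that $[G, G]$ is
simply connected. We do not need Holla's theorem. Our projective lines are the
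familiar $T$--invariant curves of the affine Grassmannian, used in the spirit of
\cite{GKM}, and our description of a general pair of reductions is a form of
the known generic description of zastava spaces \cite{FM, BFGM}. Everything we
use about these is proved below.

Section \ref{section:Bun} collects basic facts on descent and on Borel
reductions. Section \ref{section:torus} recalls the case of a torus. Section
\ref{section:hecke} introduces the projective lines and proves injectivity.
Section \ref{section:reductive} constructs the line bundles and ends with the
main theorem.

\section{The stack of $G$--bundles and its Borel reductions} \label{section:Bun}
This section fixes the notation. We prove a descent criterion for line bundles,
and we compare $\Bun_B$ with $\Bun_G$ and with $\Bun_T$.

\subsection{Picard functors and descent}
The field $k$ is algebraically closed, of any characteristic. All stacks are
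Artin stacks locally of finite type over $k$. The \emph{Picard functor} of a
stack $\calX$ is defined on schemes $S$ of finite type over $k$ by
\begin{equation*}
  \relPic( \calX)( S) := \Pic( \calX \times S)/\pr_2^* \Pic( S).
\end{equation*}
It suffices to consider connected $S$, and we always do so; $S$ need not be
reduced. Abelian groups are regarded as constant group schemes.

\begin{lemma} \label{descent}
  Let $f: \calX \longto \calY$ be a smooth schematic morphism of finite type
  between smooth stacks, such that $\calX_2 := \calX \times_{\calY} \calX$ is
  irreducible. Then every line bundle $\calN$ on $\calX$ with
  $\pr_1^* \calN \cong \pr_2^* \calN$ on $\calX_2$ is the pullback of a line
  bundle on the open substack $f( \calX) \subseteq \calY$.
\end{lemma}
\begin{proof}
  Choose an isomorphism $u: \pr_1^* \calN \longto \pr_2^* \calN$. After
  multiplying it by a unit pulled back from $\calX$, we may assume that it is
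  the identity on the diagonal. We show that $u$ is then a descent datum, that
  is, the unit $v := u_{13}^{-1} u_{23} u_{12}$ on the triple fibre product
  $\calX_3$ equals $1$.

  Let $V$ be a connected component of the fibre of $f$ over a $k$--point. It is
  smooth and irreducible. Fixing the first argument of $u$ trivialises
  $\calN|_V$, so $u$ becomes a unit on $V \times V$. By Rosenlicht's lemma
  \cite{rosenlicht}, every unit on a product of two irreducible varieties has
  the form $e( s) e'( t)$. Our normalisation gives $e' = e^{-1}$. Hence $v = 1$
  on $V^3$.

  For a smooth morphism of finite type with a section, the union of those
  connected components of the fibres which meet the section is open
  \cite[15.6.5]{EGA}. Apply this to $\pr_1$ and the diagonal: the pairs lying
  in one connected component of a fibre of $f$ form an open substack of
  $\calX_2$. It is nonempty, hence dense. The three projections
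  $\calX_3 \longto \calX_2$ are open maps, so its three inverse images are open
  and dense. We have seen that $v = 1$ at all $k$--points of their intersection.
  Since $\calX_3$ is reduced, $v = 1$.
\end{proof}

\subsection{Reductions to a Borel subgroup}
Let $C$ be a connected smooth projective curve of genus $g_C$ over $k$, with
Jacobian $J_C$. Let $G$ be a smooth connected reductive group over $k$. Choose
opposite Borel subgroups $B = TU$ and $B^- = TU^-$; the roots of $B$ are called
positive. We denote
\begin{itemize}
 \item by $W$ the Weyl group, and by $Z^0$ the reduced identity component of
  the centre of $G$,
 \item by $\pi: \Gt \longto G$ the simply connected cover of $[G, G]$, and by
  $\Tt$ its maximal torus over $T$,
 \item by $\Lambda$, $\Lambda_0$ and $\Lt$ the cocharacter lattices of $T$,
  $Z^0$ and $\Tt$.
\end{itemize}
Thus $\Lt \subseteq \Lambda$ is the coroot lattice, $\pi_1( G) = \Lambda/\Lt$,
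and $\Lambda_0 \oplus \Lt$ has finite index in $\Lambda$. A $T$--bundle $\xi$ and
a character $\chi$ give a line bundle $\chi( \xi)$. A line bundle $L$ and a
cocharacter $\lambda$ give a $T$--bundle $\lambda( L)$. We write $\xi_B$, $\xi_G$
for the bundles induced by $\xi$, and
$\xi( \lambda x) := \xi \otimes \lambda( \calO( x))$ for a point $x$ of $C$.

The stack of principal $H$--bundles on $C$ is denoted by $\Bun_H$. The
projection $B \longto T$ and the inclusion $B \subseteq G$ induce morphisms
\begin{equation*}
  \Bun_T \stackrel{\gr}{\longleftarrow} \Bun_B \longto[f] \Bun_G,
\end{equation*}
and $\xi \longmapsto \xi_B$ is a section of $\gr$. For $\delta \in \Lambda$, let
$\Bun_T^{\delta}$ be the stack of $T$--bundles of degree $\delta$, and put
$\Bun_B^{\delta} := \gr^{-1}( \Bun_T^{\delta})$. Fix a point $p \in C( k)$.
Sending $\xi$ to the class of $\xi( -\delta p)$ and to its fibre at $p$ gives an
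equivalence
\begin{equation} \label{splitting}
  \Bun_T^{\delta} \cong (\Lambda \otimes J_C) \times \mathrm{B}T.
\end{equation}
We call $\delta$ \emph{very negative} if $\alpha( \delta) < -2g_C$ for all
positive roots $\alpha$. Every $d \in \pi_1( G)$ has a very negative lift, since
we may subtract multiples of the sum of the positive coroots.

We use the following foundational facts. The stack $\Bun_G$ is smooth, with
affine diagonal \cite{wang}. Its connected components $\Bun_G^d$ are indexed by
$d \in \pi_1( G)$, and $f$ maps $\Bun_B^{\delta}$ to $\Bun_G^d$ if $\delta$ lifts
$d$ \cite{DS, hoffmann}. Every $G$--bundle on $C$ has a $B$--reduction of very
negative degree \cite[Proposition 3]{DS}.

\begin{lemma} \label{atlas}
  Let $\delta$ be a very negative lift of $d$.
  \begin{itemize}
   \item[i)] $\gr: \Bun_B^{\delta} \longto \Bun_T^{\delta}$ is affine and of finite
    type.
   \item[ii)] $f: \Bun_B^{\delta} \longto \Bun_G^d$ is schematic, smooth and of
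    finite type.
   \item[iii)] Every line bundle on $f( \Bun_B^{\delta})$ extends to $\Bun_G^d$.
  \end{itemize}
\end{lemma}
\begin{proof}
  i) Filter $U$ by normal subgroups of $B$ whose successive quotients are the
  root groups. As $\HH^0( C, \alpha( \xi)) = 0$ for $\alpha > 0$, this factors
  $\gr$ into torsors under the vector bundles with fibres
  $\HH^1( C, \alpha( \xi))$.

  ii) The $B$--reductions of $E$ are the sections of $E/B \longto C$, which form
  an open part of a Hilbert scheme. So $f$ is schematic, and it is of finite
  type by (i). The normal bundle $N$ of a section of degree $\delta$ is an
  iterated extension of the line bundles $\alpha( \xi)^{-1}$ with $\alpha > 0$.
  Their degrees exceed $2g_C$, so
  \begin{equation} \label{vanishing}
    \HH^1( C, N) = \HH^1( C, N( -2x)) = 0 \qquad\text{for all } x \in C( k).
  \end{equation}
  The first vanishing shows that $f$ is smooth.

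  iii) On a smooth stack of finite type, a line bundle on an open substack has a
  coherent extension \cite[Corollaire 15.5]{LMB}, whose double dual is
  invertible. Now $\Bun_G^d$ is covered by the countably many open substacks
  $f( \Bun_B^{\delta'})$ of finite type, with $\delta'$ very negative. Extend over
  them one after the other.
\end{proof}

The next proof uses the standard degeneration of a $B$--bundle to its
$T$--bundle; see for example \cite[Proposition 3.7]{KNR}.
\begin{lemma} \label{contraction}
  Every regular function and every line bundle on $\Bun_B^{\delta} \times S$ is a
  pullback from $\Bun_T^{\delta} \times S$.
\end{lemma}
\begin{proof}
  Choose $\gamma \in \Lambda$ with $\alpha( \gamma) > 0$ for all $\alpha > 0$.
  Conjugation by $\gamma( t)$ extends to a family of endomorphisms $\kappa_t$ of
  $B$, $t \in \A^1$, where $\kappa_0$ is the projection onto $T$. Since
  $\kappa_{st} = \gamma( s) \kappa_t \gamma( s)^{-1}$, extension of the structure
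  group defines a morphism
  \begin{equation*}
    [\A^1/\Gm] \times \Bun_B^{\delta} \longto \Bun_B^{\delta}
  \end{equation*}
  which is the identity at $t = 1$ and factors through $\gr$ at $t = 0$. So it
  suffices to identify, functorially in the ring $R$, the restrictions to $1$
  and to $0$ of a function or line bundle on $[\A^1/\Gm] \times \Spec R$.

  A function is an element of $R$. A line bundle is an invertible graded
  $R[t]$--module $M$. Locally on $\Spec R$, the module $M/tM$ lies in a single
  degree $n$, and $M = M_n \otimes_R R[t]$ by the graded Nakayama lemma. Hence
  $M/(t-1)M \cong M_n \cong M/tM$ canonically.
\end{proof}

\section{The case of a torus} \label{section:torus}
For a torus the theorem is classical abelian variety theory, as in
\cite[Section 3]{BH}. We include the proof, in a form that makes the later
computations immediate.

\subsection{Deligne pairings}
Two line bundles $L$, $M$ on $C \times S$ determine a line bundle
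$\langle L, M \rangle$ on $S$; see \cite[\S 1.3]{SGA4} and
\cite[\S\S 6--7]{deligne}. This pairing is a symmetric bimultiplicative functor,
compatible with base change. A scalar $t$ acting on $L$ acts on it by
$t^{\deg M}$, and $\langle \calO( x), M \rangle = x^* M$ for $x \in C( S)$. If $S$
is a smooth variety, then
\begin{equation} \label{c1}
  c_1 \langle L, M \rangle = (\pr_2)_* \big( c_1( L) \, c_1( M) \big)
  \quad\text{in}\quad \CH^1( S) = \Pic( S).
\end{equation}
The theta polarisation $J_C \longto[\sim] J_C^{\vee}$ is
$a \longmapsto \langle a, \_ \rangle^{-1}$. We denote its Rosati involution by
$\dagger$.

We represent the elements of $J_C( S)$ by line bundles on $C \times S$
trivialised along $p$; these have no nontrivial automorphisms. For
$a \in \Hom( \Lambda, J_C( S))$ and a $T$--bundle $\xi$, put
\begin{equation*}
  \langle a, \xi \rangle := \bigotimes\nolimits_i
    \langle a( \lambda_i), \chi_i( \xi) \rangle,
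\end{equation*}
where $(\lambda_i)$ is a basis of $\Lambda$ and $(\chi_i)$ is the dual basis. By
bimultiplicativity, this is canonically independent of the basis and
multiplicative in $a$ and $\xi$, and
$\langle a, \varphi_* \xi \rangle = \langle a \circ \varphi, \xi \rangle$ for every
homomorphism of tori $\varphi$. We define
\begin{equation*}
  j_T: \relHom( \Lambda, J_C) \longto \relPic( \Bun_T^{\delta}), \qquad
  a \longmapsto \langle a, \_ \rangle^{-1}.
\end{equation*}

\subsection{Line bundles on $\Bun_T^{\delta}$}
Let $t_{\xi}$ denote the tensor product with a fixed $T$--bundle $\xi$. The
\emph{weight} of a line bundle on $\Bun_T^{\delta}$ is the character by which the
automorphism group $T$ acts on its fibres.
\begin{defn}
  The group $\NS( \Bun_T)$ consists of all pairs $(l, \beta)$, where
  $l: \Lambda \longto \Z$ is linear and
  $\beta: \Lambda \times \Lambda \longto \End J_C$ is bilinear with
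  $\beta( \lambda, \lambda')^{\dagger} = \beta( \lambda', \lambda)$.
\end{defn}
\begin{prop} \label{torus} \begin{itemize}
 \item[i)] $\Gamma( \Bun_T^{\delta} \times S, \calO) = \Gamma( S, \calO)$.
 \item[ii)] There is an exact sequence of group schemes
  \begin{equation*}
    0 \longto \relHom( \Lambda, J_C) \longto[j_T] \relPic( \Bun_T^{\delta})
      \longto[c_T] \NS( \Bun_T) \longto 0.
  \end{equation*}
  Here $c_T( \calN) = (l, \beta)$, where $l$ is the weight of
  $\calN \in \Pic( \Bun_T^{\delta})$ and $\beta$ is determined by
  \begin{equation} \label{beta}
    t_{\lambda( a)}^* \calN \otimes \calN^{-1}
      = j_T \big( \beta( \lambda, \_) \, a \big)
    \qquad\text{for } \lambda \in \Lambda,\ a \in J_C( k).
  \end{equation}
 \item[iii)] The maps $j_T$ and $c_T$ are invariant under all $t_{\xi}^*$, and
  they commute with pullback along homomorphisms of tori.
\end{itemize} \end{prop}
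\begin{proof}
  Put $A := \Lambda \otimes J_C$. The equivalence \eqref{splitting} gives (i) and
  $\relPic( \Bun_T^{\delta}) = \Hom( \Lambda, \Z) \times \relPic( A)$. The map which
  sends a line bundle $L$ on $A$ to
  $\phi_L: a \longmapsto t_a^* L \otimes L^{-1}$ identifies
  $\relPic( A)/A^{\vee}$ with the group of symmetric homomorphisms
  $A \longto A^{\vee}$ \cite[\S 13; \S 20, Theorem 2; \S 23, Theorem 3]{mumford}.
  Since the theta polarisation is principal, $j_T$ identifies
  $\relHom( \Lambda, J_C)$ with $A^{\vee}$. Homomorphisms $A \longto A^{\vee}$ then
  become bilinear maps $\beta$, and symmetry becomes
  $\beta( \lambda, \lambda')^{\dagger} = \beta( \lambda', \lambda)$. This proves
  (ii). Part (iii) holds for $j_T$ by the properties of
  $\langle a, \xi \rangle$, and then for $c_T$ by \eqref{beta}.
\end{proof}

\begin{example} \label{quadratic}
  For $x \in C( k)$, the line bundle $\xi \longmapsto \chi( \xi)_x$ has class
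  $(\chi, 0)$. Next, let $Q = \sum_i \chi_i \chi_i'$ be a quadratic form on
  $\Lambda$, written in terms of characters, with polar form
  $P( \lambda, \lambda') := Q( \lambda + \lambda') - Q( \lambda) - Q( \lambda')$.
  The line bundle
  \begin{equation*}
    \calQ: \xi \longmapsto \bigotimes\nolimits_i
      \langle \chi_i( \xi), \chi_i'( \xi) \rangle^{-1}
  \end{equation*}
  on $\Bun_T^{\delta}$ has class $(-P( \delta, \_), P \cdot \id_{J_C})$. Indeed, the
  $i$th factor has weight $-\chi_i'( \delta) \chi_i - \chi_i( \delta) \chi_i'$, and
  $t_{\lambda( a)}^*$ multiplies it by
  $\langle a, \chi_i'( \xi) \rangle^{-\chi_i( \lambda)} \otimes
   \langle a, \chi_i( \xi) \rangle^{-\chi_i'( \lambda)}$.
\end{example}

\section{The pullback to a maximal torus} \label{section:hecke}
From now on we fix $d \in \pi_1( G)$. Given a line bundle $\calL$ on
$\Bun_G^d \times S$ and a lift $\delta \in \Lambda$ of $d$, we denote by
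$\calL^{\delta}$ its pullback to $\Bun_T^{\delta} \times S$. Subsection
\ref{lines} relates these pullbacks for different $\delta$. Subsection
\ref{pairs} describes a general pair of Borel reductions, and Subsection
\ref{injectivity} deduces that the $\calL^{\delta}$ determine $\calL$.

\subsection{Hecke lines} \label{lines}
Let $\alpha$ be a root, with associated homomorphism
$\varphi_{\alpha}: \SL_2 \longto G$. Let $\xi$ be a $T$--bundle and $x$ a point of
$C$, both defined over some base scheme. Put $L := \alpha( \xi)$ and
$\ell_{\alpha} := L( x)|_x$. The lines $y \subset \ell_{\alpha} \oplus \calO$
correspond to vector bundles $V_y$ with
\begin{equation*}
  L \oplus \calO( -x) \subset V_y \subset L( x) \oplus \calO
  \qquad\text{and}\qquad \det V_y = L.
\end{equation*}
A local section $e$ of $\xi$ near $x$ trivialises $L$. Locally, $V_y$ then has a
basis formed by the columns of a matrix $g$ of determinant $1$, regular away
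from $x$. Let $E_y$ be the $G$--bundle which equals $\xi_G$ away from $x$, and in
which $e \, \varphi_{\alpha}( g)$ extends to a section across $x$.

This does not depend on the choices. A change of basis multiplies $g$ on the
right by a regular matrix. If $e$ is replaced by $et$, then $g$ may be replaced
by $D^{-1} g D$ with $D = \diag( \alpha( t), 1)$, which turns
$e \, \varphi_{\alpha}( g)$ into $e \, \varphi_{\alpha}( g) \, t$. We call the family
$(E_y)$ over $\PP( \ell_{\alpha} \oplus \calO)$ the \emph{Hecke line} of
$(\xi, x, \alpha)$.

Let $z$ be a local equation of $x$, and let $y$ also denote the coordinate of the
line spanned by $(y/z, 1)$. We can take
\begin{equation} \label{charts}
  g = \mat{1}{y/z}{0}{1} \quad\text{for } y \neq \infty, \qquad
  g = \mat{1/z}{0}{1/y}{z} \quad\text{for } y \neq 0.
\end{equation}
In particular, $E_0 = \xi_G$ and $E_{\infty} = \xi( \alpha^{\vee} x)_G$.

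Given roots $\alpha_1, \ldots, \alpha_r$, we can make these modifications
simultaneously at distinct points $x_1, \ldots, x_r$. We obtain morphisms
\begin{equation*}
  \calB := \Bun_T^{\delta} \times (C^r \setminus \text{diagonals})
  \stackrel{\rho}{\longleftarrow} \calH \longto[h] \Bun_G^d,
\end{equation*}
where $\rho$ is a fibre product of $r$ projective line bundles. We call $\calH$
the \emph{Hecke cube}. Each of its edges, obtained by setting all coordinates but
$y_i$ equal to $0$ or $\infty$, is the Hecke line of $(\xi', x_i, \alpha_i)$ for
the correspondingly modified $T$--bundle $\xi'$.

Suppose that all $\alpha_i$ are positive, and put
$\epsilon := \delta + \sum_i \alpha_i^{\vee}$. Let $\calH^+$ and $\calH^-$ be the
open substacks where all $y_i \neq \infty$ and where all $y_i \neq 0$,
respectively. By \eqref{charts}, the reduction $\xi_B$ extends across the points
$x_i$ over $\calH^+$, with $T$--bundle $\xi$. Likewise $\xi_{B^-}$ extends over
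$\calH^-$, with $T$--bundle $\xi( \sum_i \alpha_i^{\vee} x_i)$. So $h$ lifts to
morphisms
\begin{equation} \label{lifts}
  \calH^+ \longto \Bun_B^{\delta} \qquad\text{and}\qquad
  \calH^- \longto \Bun_{B^-}^{\epsilon}.
\end{equation}

\begin{lemma} \label{lemma:edge}
  Let $\calL$ be a line bundle on $\Bun_G^d \times S$. Its degree on the Hecke
  line of $(\xi, x, \alpha)$ is an integer $n_{\alpha}$ depending only on
  $\alpha$. For every lift $\delta$ of $d$, there is an isomorphism
  \begin{equation} \label{edge}
    \calL^{\delta + \alpha^{\vee}}_{\xi( \alpha^{\vee} x)}
      \cong \calL^{\delta}_{\xi} \otimes \ell_{\alpha}^{-n_{\alpha}}
  \end{equation}
  of line bundles on $\Bun_T^{\delta} \times C \times S$.
\end{lemma}
\begin{proof}
  As $\Bun_T^{\delta} \times C \times S$ is connected, the degree depends only on
  $\alpha$ and $\delta$. In the Hecke cube of two roots $\alpha, \alpha'$,
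  parallel edges have the same degree. So the degree is unchanged if we replace
  $\delta$ by $\delta + \alpha'^{\vee}$, and any two lifts of $d$ differ by a sum
  of coroots.

  On $\PP( \ell_{\alpha} \oplus \calO)$, the pullback of $\calL$ is therefore
  $\calO( n_{\alpha})$ tensored with a line bundle from the base. The
  tautological bundle $\calO( -1)$ restricts to $\calO$ at $y = 0$ and to
  $\ell_{\alpha}$ at $y = \infty$. This gives \eqref{edge}.
\end{proof}

\subsection{Pairs of Borel reductions} \label{pairs}
Let $\delta$ and $\delta'$ be very negative lifts of $d$. The longest element
$w_0 \in W$ identifies $B$--reductions of degree $\delta'$ with $B^-$--reductions
of degree $\epsilon := w_0 \delta'$. Put
\begin{equation*}
  \calZ^{\delta, \delta'} := \Bun_B^{\delta} \times_{\Bun_G} \Bun_B^{\delta'}
    \cong \Bun_B^{\delta} \times_{\Bun_G} \Bun_{B^-}^{\epsilon}.
\end{equation*}
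This stack is smooth and of finite type by Lemma \ref{atlas}. It is nonempty
because $\Bun_G^d$ is irreducible.

\begin{prop} \label{dense}
  The difference $\epsilon - \delta$ is a sum
  $\alpha_1^{\vee} + \cdots + \alpha_r^{\vee}$ of simple coroots. For the Hecke
  cube of $\alpha_1, \ldots, \alpha_r$, the morphism
  $\calH^+ \cap \calH^- \longto \calZ^{\delta, \delta'}$ given by \eqref{lifts} is
  dominant. In particular, $\calZ^{\delta, \delta'}$ is irreducible.
\end{prop}
\begin{proof}
  Fix a $G$--bundle $E$ on $C$ with a $B^-$--reduction $E^-$ of degree
  $\epsilon$. The cells $B^- w B/B$ stratify $E/B = E^- \times^{B^-} G/B$ into
  subvarieties $\Sigma_w$, smooth over $C$, of codimension equal to the length of
  $w$. Call a section of $E/B$ \emph{general} if it avoids the strata of
  codimension at least $2$ and is transversal to those of codimension $1$.

  We first check that the general sections are dense in the smooth scheme $V$ of
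  all sections of degree $\delta$. Consider the evaluation map from $C \times V$
  to the scheme of $1$--jets of sections of $E/B$. Both are smooth over $C$, and
  the differential over a point $x$ is
  $\HH^0( C, N) \longto \HH^0( C, N/N( -2x))$, which is surjective by
  \eqref{vanishing}. Hence the evaluation map is smooth. The excluded jets have
  codimension at least $2$, so the same holds for their inverse image in
  $C \times V$. Its projection to $V$ is therefore nowhere dense.

  Now let $E^+$ be the $B$--reduction given by a general section, and put
  $\xi := E^+/U$. Let $x_1, \ldots, x_r$ be the points where the section leaves
  the open stratum. At $x_i$ it meets $\Sigma_{s_{\alpha_i}}$ for a simple root
  $\alpha_i$. Away from these points, $E^+ \cap E^-$ is a $T$--bundle which maps
  isomorphically to $\xi$. This identifies $(E, E^+, E^-)$ there with
  $(\xi_G, \xi_B, \xi_{B^-})$.

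  Consider $x = x_i$ and $\alpha = \alpha_i$. The open subset
  $s_{\alpha} U^- B/B$ of $G/B$ is isomorphic to
  $(U^- \cap s_{\alpha} U^- s_{\alpha}^{-1}) \times \A^1$ via
  \begin{equation*}
    (u, z) \longmapsto u \, \varphi_{\alpha} \mat{z}{-1}{1}{0} B,
  \end{equation*}
  and the cell $B^- s_{\alpha} B/B$ is the locus $z = 0$. Choose a section $e^-$
  of $E^-$ near $x$. Then $E^+$ is given by functions $(u, z)$, and $z$ is a
  uniformiser at $x$ by transversality. Replacing $e^-$ by $e^- u$, we may
  assume $u = 1$. Put
  \begin{equation*}
    e^+ := e^- \varphi_{\alpha} \mat{z}{-1}{1}{0}, \qquad
    e := e^+ \varphi_{\alpha} \mat{1}{1/z}{0}{1}
       = e^- \varphi_{\alpha} \mat{z}{0}{1}{1/z}.
  \end{equation*}
  Then $e^+$ is a section of $E^+$ near $x$, and $e$ is a section of
  $E^+ \cap E^-$ away from $x$. They have the same image in $\xi$, so $e$ extends
  across $x$ as a section of $\xi$. Finally $e^+ = e \, \varphi_{\alpha}( g)$ for
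  the first matrix $g$ in \eqref{charts}, with $y = -1$.

  Thus $(E, E^+, E^-)$ comes from a point of $\calH^+ \cap \calH^-$, and
  $\epsilon - \delta = \sum_i \alpha_i^{\vee}$. The simple coroots are linearly
  independent, so this equation determines the $\alpha_i$ up to order. Hence a
  single cube accounts for all general triples, and these are dense in
  $\calZ^{\delta, \delta'}$. The last assertion follows since $\calH$ is
  irreducible.
\end{proof}

\subsection{Injectivity} \label{injectivity}
\begin{prop} \label{injective}
  The morphism of functors
  $\relPic( \Bun_G^d) \longto \prod_{\delta} \relPic( \Bun_T^{\delta})$, where
  $\delta$ runs through the lifts of $d$, is injective.
\end{prop}
\begin{proof}
  Let $\calL$ be a line bundle on $\Bun_G^d \times S$ such that each
  $\calL^{\delta}$ comes from $S$. Comparing weights in \eqref{edge} gives
  $n_{\alpha} = 0$ for all $\alpha$. Then \eqref{edge} shows that all
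  $\calL^{\delta}$ come from the same line bundle on $S$, which we may assume to
  be trivial. Put $R := \Gamma( S, \calO)$. Choose trivialisations
  $\sigma^{\delta}$ of the $\calL^{\delta}$; they are unique up to $R^*$. By Lemma
  \ref{contraction}, we can also choose a trivialisation $\tau^{\delta}$ of
  $f^* \calL$ on $\Bun_B^{\delta} \times S$ for each very negative $\delta$.

  We claim that the unit $u_{\delta, \delta'} := \tau^{\delta}/\tau^{\delta'}$ on
  $\calZ^{\delta, \delta'} \times S$ lies in $R^*$. The morphism in Proposition
  \ref{dense} is dominant with reduced target, so it is injective on functions,
  and it remains so after the flat base change to $S$. Hence it suffices to prove
  the claim on $(\calH^+ \cap \calH^-) \times S$.

  Since all $n_{\alpha}$ vanish, $h^* \calL = \rho^* \calN$ for a line bundle
  $\calN$ on $\calB \times S$. For $0 \leq i \leq r$, let
  $v_i: \calB \longto \calH$ be the vertex whose first $i$ coordinates are
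  $\infty$ and whose other coordinates are $0$. Then $h \circ v_i$ factors
  through $\Bun_T^{\delta_i}$, where
  $\delta_i := \delta + \alpha_1^{\vee} + \cdots + \alpha_i^{\vee}$. So
  $\sigma^{\delta_i}$ pulls back to a trivialisation $\sigma_i$ of $\calN$. The
  edge from $v_{i-1}$ to $v_i$ is a pullback of the Hecke line over
  $\Bun_T^{\delta_{i-1}} \times C$. Therefore $\sigma_i/\sigma_{i-1}$ is the
  pullback of a unit on $\Bun_T^{\delta_{i-1}} \times C \times S$. As $C$ is
  proper, it lies in $R^*$. Hence $\sigma_r/\sigma_0 \in R^*$.

  The stack $\calH^+$ is the vector bundle $\bigoplus_i \ell_{\alpha_i}$ over
  $\calB$, with zero section $v_0$. The automorphism group $T$ of $\xi$ acts on
  its fibres through the positive roots $\alpha_i$. No nonempty sum of these is
  zero, so every function on $\calH^+ \times S$ comes from $\calB \times S$. In
  particular, $\tau^{\delta}/\rho^* \sigma_0$ is determined by its restriction to
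  $v_0$. There it is the ratio of two trivialisations of $\calL^{\delta}$, so it
  lies in $R^*$. The same argument for $\calH^-$ and $v_r$ gives
  $\tau^{\delta'}/\rho^* \sigma_r \in R^*$. This proves the claim.

  Triple fibre products of the $\Bun_B^{\delta}$ over $\Bun_G^d$ are nonempty, so
  $u_{\delta, \delta'} u_{\delta', \delta''} = u_{\delta, \delta''}$ in $R^*$. After
  rescaling the $\tau^{\delta}$, all $u_{\delta, \delta'}$ are therefore $1$. The
  very negative $\Bun_B^{\delta}$ form a smooth covering of $\Bun_G^d$, so the
  $\tau^{\delta}$ descend to a trivialisation of $\calL$.
\end{proof}

\section{The reductive case} \label{section:reductive}
In Subsection \ref{construction} we construct line bundles on $\Bun_G^d$ by
descent from $\Bun_B$. In Subsection \ref{NS} we recall the N\'eron--Severi group
of \cite{BH} and attach an element of it to every line bundle. Subsection
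\ref{mainresult} combines the two.

\subsection{Descent from Borel reductions} \label{construction}
The $T$--bundles of two $B$--reductions differ by a canonical $\Tt$--bundle. To
see this, consider on $G/B$ the $T$--bundle $\xi := G/U$ and the analogous
$\Tt$--bundle $\tilde{\xi}$ for $\Gt$, so that $\pi_* \tilde{\xi} = \xi$. On
$(G/B)^2$, put $\eta := \tilde{\xi}_2 \otimes \tilde{\xi}_1^{-1}$, where the
indices denote pullbacks from the two factors. The group $Z^0 \times \Gt$ acts on
$\eta$ through $\Gt$. The scheme--theoretic centre of $\Gt$ acts on both
$\tilde{\xi}_i$ through its inclusion into $\Tt$, hence trivially on $\eta$. So
the action factors through the central isogeny $Z^0 \times \Gt \longto G$, and
$\eta$ lives on the stack
\begin{equation*}
  \calF := [G \backslash (G/B)^2] = [B \backslash G/B].
\end{equation*}
By construction, there are mutually compatible $G$--equivariant isomorphisms
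\begin{equation} \label{eta}
  \xi_2 = \xi_1 \otimes \pi_* \eta \quad\text{on } (G/B)^2, \qquad
  \eta_{13} = \eta_{12} \otimes \eta_{23} \quad\text{on } (G/B)^3.
\end{equation}
A $G$--bundle with two $B$--reductions is a morphism to $\calF$. We use the same
letters $\xi_1$, $\xi_2$, $\eta$ for the pullbacks along it.

\begin{prop} \label{jG}
  There is a unique homomorphism
  $j_G: \relHom( \pi_1( G), J_C) \longto \relPic( \Bun_G^d)$ such that
  $j_G( a)^{\delta} = j_T( a)$ for all lifts $\delta$ of $d$.
\end{prop}
\begin{proof}
  Let $a: \Lambda \longto J_C( S)$ vanish on $\Lt$. For every $\Tt$--bundle $\eta$,
  the line bundle $\langle a, \pi_* \eta \rangle = \langle a \circ \pi, \eta \rangle$
  is canonically trivial, compatibly with tensor products in $\eta$. The first
  isomorphism in \eqref{eta} thus gives
  $\langle a, \xi_1 \rangle \cong \langle a, \xi_2 \rangle$ on
  $(\Bun_B \times_{\Bun_G} \Bun_B) \times S$, and the second gives the cocycle
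  condition. As $f: \Bun_B \longto \Bun_G$ has sections locally in the smooth
  topology, $\gr^* j_T( a)$ descends. Uniqueness and additivity follow from
  Proposition \ref{injective}.
\end{proof}

Let $\NS( \Bun_{\Gt})$ be the group of $W$--invariant symmetric bilinear forms
$b: \Lt \times \Lt \longto \Z$ such that all $b( \mu, \mu)$ are even. We extend
each such $b$ to a rational form on $\Lambda$ by requiring
$b( \Lambda_0, \_) = 0$. Invariance under $s_{\alpha}$ gives
\begin{equation} \label{reflection}
  b( \lambda, \alpha^{\vee})
    = \alpha( \lambda) \cdot b( \alpha^{\vee}, \alpha^{\vee})/2,
\end{equation}
so $b$ is integral on $\Lambda \times \Lt$. With
$q( \lambda) := b( \lambda, \lambda)/2$, the quadratic form
\begin{equation*}
  Q( \lambda, \mu) := q( \lambda + \mu) - q( \lambda) = b( \lambda, \mu) + q( \mu)
\end{equation*}
on $\Lambda \oplus \Lt$ is therefore integral, and it vanishes for $\mu = 0$.
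Hence we can write $Q = \sum_i \chi_i \chi_i'$ with characters $\chi_i$ of
$T \times \Tt$ and $\chi_i'$ of $\Tt$. Let $\delta$ be a very negative lift of $d$,
and let $\calQ$ be the resulting line bundle on
$\Bun_T^{\delta} \times \Bun_{\Tt}^0$ from Example \ref{quadratic}.

\begin{lemma} \label{chow}
  The pullback of $\calQ$ along
  $(\xi_1, \eta): \calZ^{\delta, \delta} \longto \Bun_T^{\delta} \times \Bun_{\Tt}^0$
  is trivial.
\end{lemma}
\begin{proof}
  We use the integral Chow rings of smooth quotient stacks. They equal the
  equivariant Chow rings, they have pullbacks along all morphisms, and
  $\CH^1 = \Pic$ \cite[\S 5.3]{EG}. By Lemma \ref{atlas}(i) and since $\Bun_G$ has
  affine diagonal, $\calZ^{\delta, \delta}$ is affine over
  $\Bun_T^{\delta} \times \Bun_T^{\delta}$. So by \eqref{splitting} it is the
  quotient of a smooth quasiprojective variety by $T \times T$. Its Chow groups
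  are by definition those of approximating smooth varieties, so \eqref{c1} holds
  for it. It thus suffices to show that the class
  \begin{equation*}
    \theta := \sum\nolimits_i c_1 \big( \chi_i( \xi_1, \eta) \big) \,
      c_1 \big( \chi_i'( \eta) \big)
  \end{equation*}
  vanishes on $C \times \calZ^{\delta, \delta}$. We show that it vanishes already in
  \begin{equation*}
    \CH^2( \calF) = \CH^2_B( G/B) = \CH^2_T( G/B).
  \end{equation*}

  The ring $\CH^*_T( \Spec k)$ is the ring of polynomials on $\Lambda$ with integer
  coefficients. The module $\CH^*_T( G/B)$ is free over it, and restriction to the
  fixed points $wB$ is injective \cite[\S 3.2, Corollary 1]{brion}. At the point
  $(B, wB)$, the torus $T$ acts on $\xi_1$ by the identity and on $\xi_2$ by
  $w^{-1}$. By \eqref{eta}, it acts on $\eta$ by
  $w^{-1} - 1: \Lambda \longto \Lt$. So $\theta$ restricts to the polynomial
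  \begin{equation*}
    Q( \lambda, w^{-1} \lambda - \lambda) = q( w^{-1} \lambda) - q( \lambda) = 0.
    \qedhere
  \end{equation*}
\end{proof}

\begin{prop} \label{existence}
  Let $\delta$ be a very negative lift of $d$. Suppose that
  $(l, \beta) \in \NS( \Bun_T)$ and $b \in \NS( \Bun_{\Gt})$ satisfy
  \begin{equation} \label{compatible}
    l( \mu) = -b( \delta, \mu) \quad\text{and}\quad
    \beta( \mu, \lambda) = b( \mu, \lambda) \id_{J_C}
    \qquad\text{for } \mu \in \Lt,\ \lambda \in \Lambda.
  \end{equation}
  Then there is a line bundle $\calL$ on $\Bun_G^d$ with
  $c_T( \calL^{\delta}) = (l, \beta)$.
\end{prop}
\begin{proof}
  Choose $\calN \in \Pic( \Bun_T^{\delta})$ of class $(l, \beta)$, and consider
  \begin{equation*}
    m: \Bun_T^{\delta} \times \Bun_{\Tt}^0 \longto \Bun_T^{\delta}, \qquad
    (\xi, \eta) \longmapsto \xi \otimes \pi_* \eta.
  \end{equation*}
  By Proposition \ref{torus}(iii) and \eqref{compatible}, the line bundle
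  $m^* \calN \otimes \pr_1^* \calN^{-1}$ has weight
  $(\lambda, \mu) \longmapsto -b( \delta, \mu)$ and bilinear form
  \begin{equation*}
    \beta( \lambda + \mu, \lambda' + \mu') - \beta( \lambda, \lambda')
    = \big( b( \lambda, \mu') + b( \mu, \lambda') + b( \mu, \mu') \big) \id_{J_C}.
  \end{equation*}
  By Example \ref{quadratic}, $\calQ$ has the same class. So the two differ by
  $j_{T \times \Tt}( a_1, a_2)$ for some $a_1: \Lambda \longto J_C( k)$ and
  $a_2: \Lt \longto J_C( k)$. Both are trivial where $\eta$ is the trivial bundle,
  so $a_1 = 0$. Since $J_C( k)$ is divisible, $a_2$ extends to some
  $a: \Lambda \longto J_C( k)$. Replacing $\calN$ by $\calN \otimes j_T( a)^{-1}$, we
  achieve
  \begin{equation*}
    m^* \calN \cong \pr_1^* \calN \otimes \calQ.
  \end{equation*}

  Pull this back along $(\xi_1, \eta)$. By \eqref{eta} and Lemma \ref{chow}, the two
  pullbacks of $\gr^* \calN$ to $\calZ^{\delta, \delta}$ are isomorphic. This stack
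  is irreducible by Proposition \ref{dense}. So Lemmas \ref{descent} and
  \ref{atlas} give a line bundle $\calL$ on $\Bun_G^d$ with
  $f^* \calL \cong \gr^* \calN$ on $\Bun_B^{\delta}$. Restricting to the section of
  $\gr$, we get $\calL^{\delta} \cong \calN$.
\end{proof}

\subsection{The N\'eron--Severi class of a line bundle} \label{NS}
The next two definitions are those of \cite[\S 5.2]{BH}.
\begin{defn} \label{def:NS}
  The group $\NS( \Bun_G^d)$ consists of all triples
  \begin{equation*}
    \nu = (l_Z, b_Z, b) \in \NS( \Bun_{Z^0}) \oplus \NS( \Bun_{\Gt})
  \end{equation*}
  such that, for every lift $\delta$ of $d$, the linear form
  $l_Z \oplus b( -\delta, \_)$ and the bilinear form
  $b_Z \perp (b \cdot \id_{J_C})$ on $\Lambda_0 \oplus \Lt$ extend to $\Lambda$,
  with values in $\Z$ and in $\End J_C$, respectively. The pair of these unique
  extensions is denoted by $\iota_G^{\delta}( \nu) \in \NS( \Bun_T)$.
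\end{defn}
In other words, $\iota_G^{\delta}( \nu)$ is the pair $(l, \beta)$ which restricts
to $(l_Z, b_Z)$ on $\Lambda_0$ and satisfies \eqref{compatible}. For very negative
$\delta$, the map $\iota_G^{\delta}$ is injective: since $\alpha( \delta) \neq 0$ for
all roots, \eqref{compatible} and \eqref{reflection} show that $l$ determines all
$b( \alpha^{\vee}, \alpha^{\vee})$, and hence $b$.

\begin{defn} \label{def:functorial}
  Let $\varphi: G \longto H$ be a homomorphism of reductive groups, and put
  $e := \varphi_* d$. Choose a lift $\delta$ of $d$ and a maximal torus
  $T_H \supseteq \varphi( T)$ of $H$. For $\nu = (l_Z, b_Z, b) \in \NS( \Bun_H^e)$,
  the triple $\varphi^{\NS, d}( \nu)$ consists of the pullback of
  $\iota_H^{\varphi \delta}( \nu)$ along $\varphi: Z^0 \longto T_H$, together with the
  pullback of $b$ to $\Lt$.
\end{defn}
The proof of the theorem will also show that $\varphi^{\NS, d}( \nu)$ lies in
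$\NS( \Bun_G^d)$ and is independent of the choices.

\begin{prop} \label{cG}
  There is a unique homomorphism $c_G: \relPic( \Bun_G^d) \longto \NS( \Bun_G^d)$
  such that $\iota_G^{\delta}( c_G( \calL)) = c_T( \calL^{\delta})$ for all lifts
  $\delta$ of $d$. If $l^{\delta}$ denotes the weight of $\calL^{\delta}$, then the
  last component of $c_G( \calL)$ is given by
  \begin{equation} \label{form}
    b( \mu, \lambda) = l^{\delta}( \lambda) - l^{\delta + \mu}( \lambda)
    \qquad\text{for } \mu \in \Lt,\ \lambda \in \Lambda.
  \end{equation}
\end{prop}
\begin{proof}
  Uniqueness and additivity hold because some $\iota_G^{\delta}$ is injective.
  Since $c_T$ is constant in connected families, it suffices to treat
  $\calL \in \Pic( \Bun_G^d)$. Write
  $c_T( \calL^{\delta}) = (l^{\delta}, \beta^{\delta})$. For fixed $x \in C( k)$, the
  isomorphism \eqref{edge} reads
  \begin{equation} \label{edge_x}
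    t_{\alpha^{\vee}( \calO( x))}^* \calL^{\delta + \alpha^{\vee}}
      \cong \calL^{\delta} \otimes \alpha( \xi)_x^{-n_{\alpha}}.
  \end{equation}
  Taking classes, we see that $\beta := \beta^{\delta}$ is independent of $\delta$,
  and that
  \begin{equation} \label{weights}
    l^{\delta + \alpha^{\vee}} = l^{\delta} - n_{\alpha} \alpha.
  \end{equation}
  Now divide \eqref{edge_x} by the same relation for the point $p$, and put
  $a := \calO( x - p)$. The left side becomes
  $j_T( \beta( \alpha^{\vee}, \_) \, a)$ by \eqref{beta}, and the right side
  becomes $\langle a, \alpha( \xi) \rangle^{-n_{\alpha}}$. The points
  $\calO( x - p)$ generate $J_C( k)$, so
  \begin{equation} \label{forms}
    \beta( \alpha^{\vee}, \lambda) = n_{\alpha} \alpha( \lambda) \id_{J_C}.
  \end{equation}
  Inner automorphisms of $G$ act on $\Bun_G$ by morphisms isomorphic to the
  identity. This gives $l^{w \delta}( w \lambda) = l^{\delta}( \lambda)$ for all
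  $w \in W$.

  Define $b$ by \eqref{form}. By \eqref{weights}, it is independent of $\delta$ and
  bilinear, with $b( \alpha^{\vee}, \_) = n_{\alpha} \alpha$. By the previous
  paragraph it is $W$--invariant. Hence
  \begin{equation*}
    b( \mu, \alpha^{\vee}) = b( s_{\alpha} \mu, -\alpha^{\vee})
      = -b( \mu, \alpha^{\vee}) + 2 n_{\alpha} \alpha( \mu),
  \end{equation*}
  so $b( \mu, \alpha^{\vee}) = b( \alpha^{\vee}, \mu)$. Thus $b$ is symmetric on
  $\Lt$, and it is even because $b( \alpha^{\vee}, \alpha^{\vee}) = 2 n_{\alpha}$.
  Moreover $b( \_, \Lambda_0) = 0$. Taking
  $\mu = s_{\alpha} \delta - \delta = -\alpha( \delta) \alpha^{\vee}$ and
  $\lambda = \alpha^{\vee}$ in \eqref{form}, we get
  \begin{equation*}
    -2 n_{\alpha} \alpha( \delta)
      = l^{\delta}( \alpha^{\vee}) - l^{s_{\alpha} \delta}( \alpha^{\vee})
      = 2 l^{\delta}( \alpha^{\vee}).
  \end{equation*}
  Together with \eqref{forms}, this says that $(l^{\delta}, \beta)$ and $b$ satisfy
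  \eqref{compatible} for every $\delta$. By \eqref{weights}, the restriction
  $(l_Z, b_Z)$ of $(l^{\delta}, \beta)$ to $\Lambda_0$ is independent of $\delta$. So
  $c_G( \calL) := (l_Z, b_Z, b)$ has the required property.
\end{proof}

\subsection{Proof of the main result} \label{mainresult}
\begin{thm}[Biswas--Hoffmann] \label{mainthm}
  Let $G$ be a reductive group over $k$, and let $d \in \pi_1( G)$.
  \begin{itemize}
   \item[i)] Every regular function on $\Bun_G^d$ is constant.
   \item[ii)] A scheme locally of finite type over $k$ represents
    $\relPic( \Bun_G^d)$.
   \item[iii)] The maps $j_G$ and $c_G$ are canonical, and they form an exact
    sequence of commutative group schemes
    \begin{equation*}
      0 \longto \relHom( \pi_1( G), J_C) \longto[j_G] \relPic( \Bun_G^d)
        \longto[c_G] \NS( \Bun_G^d) \longto 0.
    \end{equation*}
   \item[iv)] Each homomorphism $\varphi: G \longto H$ of reductive groups, with
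    $e := \varphi_* d$, gives a commutative diagram
    \begin{equation*} \xymatrix{
      \relHom( \pi_1( H), J_C) \ar[r]^-{j_H} \ar[d]^{\varphi^*}
        & \relPic( \Bun_H^e) \ar[r]^{c_H} \ar[d]^{\varphi^*}
        & \NS( \Bun_H^e) \ar[d]^{\varphi^{\NS, d}}\\
      \relHom( \pi_1( G), J_C) \ar[r]^-{j_G}
        & \relPic( \Bun_G^d) \ar[r]^{c_G} & \NS( \Bun_G^d).
    } \end{equation*}
  \end{itemize}
\end{thm}
\begin{proof}
  i) For very negative $\delta$, the morphism $\Bun_B^{\delta} \longto \Bun_G^d$ is
  dominant with reduced target. Functions on its source are constant by Lemma
  \ref{contraction} and Proposition \ref{torus}(i).

  iii) Pullback to the $\Bun_T^{\delta}$ shows that $j_G$ is injective and that
  $c_G \circ j_G = 0$. Let $\nu \in \NS( \Bun_G^d)$, and let $\delta$ be very
  negative. Proposition \ref{existence} provides $\calL \in \Pic( \Bun_G^d)$ with
  $\iota_G^{\delta}( c_G( \calL)) = \iota_G^{\delta}( \nu)$, and hence with
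  $c_G( \calL) = \nu$. So $c_G$ is surjective on $k$--points.

  Let $\calL \in \relPic( \Bun_G^d)( S)$ satisfy $c_G( \calL) = 0$. Then all
  $n_{\alpha}$ vanish by \eqref{weights}, and $\calL^{\delta} = j_T( a^{\delta})$
  for unique homomorphisms $a^{\delta}: \Lambda \longto J_C( S)$. Restricting
  \eqref{edge} to $x = p$ shows that $a := a^{\delta}$ is independent of $\delta$.
  Restricting \eqref{edge} to a fixed $\xi$ instead shows that the line bundle
  \begin{equation*}
    \langle a, \xi( \alpha^{\vee} x) \rangle \otimes \langle a, \xi \rangle^{-1}
      = \langle a( \alpha^{\vee}), \calO( x) \rangle
  \end{equation*}
  on $C \times S$ comes from $S$. But this line bundle is $a( \alpha^{\vee})$
  itself, so $a( \alpha^{\vee}) = 0$ in $J_C( S)$. Thus $a$ factors through
  $\pi_1( G)$, and $\calL = j_G( a)$ by Proposition \ref{injective}. This proves
  exactness as a sequence of functors.

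  ii) Choosing a $k$--point in each fibre of $c_G$, we see that
  $\relPic( \Bun_G^d)$ is a disjoint union of copies of the projective scheme
  $\relHom( \pi_1( G), J_C)$.

  iv) Let $\varphi_T: T \longto T_H$ be the restriction of $\varphi$. For
  $\calL \in \relPic( \Bun_H^e)( S)$ and every lift $\delta$ of $d$, we have
  \begin{equation*}
    (\varphi^* \calL)^{\delta} = \varphi_T^*( \calL^{\varphi \delta}).
  \end{equation*}
  So the left square commutes by Propositions \ref{torus}(iii) and
  \ref{injective}. The same equation gives
  $\iota_G^{\delta}( c_G( \varphi^* \calL))
   = \varphi_T^* \, \iota_H^{\varphi \delta}( c_H( \calL))$. Restricting this to
  $\Lambda_0$, we see that $c_G( \varphi^* \calL)$ and
  $\varphi^{\NS, d}( c_H( \calL))$ have the same components $(l_Z, b_Z)$. They have
  the same component $b$ by \eqref{form}. Hence the right square commutes. As
  $c_H$ is surjective, this also shows that $\varphi^{\NS, d}$ maps into
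  $\NS( \Bun_G^d)$ and does not depend on $\delta$.

  It remains to see that the maps are canonical. The properties characterising
  $j_G$ and $c_G$ involve neither $B$ nor $p$. Any two maximal tori are related by
  an inner automorphism, which identifies the groups $\pi_1( G)$ and
  $\NS( \Bun_G^d)$ formed with them, and which acts trivially on
  $\relPic( \Bun_G^d)$. Applying (iv) to it shows that $j_G$ and $c_G$ are
  independent of $T$. By (iv) again, $\varphi^{\NS, d}$ is then independent of $T$
  and $T_H$.
\end{proof}

\begin{rem}
  If $G$ is simply connected and almost simple, the theorem gives
  $\relPic( \Bun_G) \cong \Z$. A generator has degree $1$ on the Hecke lines of the
  long roots, since $n_{\alpha} = b( \alpha^{\vee}, \alpha^{\vee})/2$. This recovers
  Faltings' description of the Picard group \cite{faltings} over an algebraically
  closed field. His results over more general base schemes are not addressed here.
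\end{rem}

\end{document}
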